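\documentclass[reqno]{amsart}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rems}[thm]{Remarks}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mS}{\mathfrak{S}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\mC}{\mathfrak{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dhr}{\mathrel{\lhook\joinrel\relbar\kern-.8ex\joinrel\lhook\joinrel\rightarrow}}

\title[Positive Equilibria via Schauder's Theorem]
{Global Bifurcation of Positive Equilibria via Schauder's Fixed Point Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

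\begin{abstract}
A short proof is given of Walker's theorem that an unbounded continuum of positive equilibria bifurcates from the trivial solution in age structured population models with nonlinear diffusion. The problem is replaced by a single fixed point equation whose solutions are automatically positive and whose trivial branch ends at the bifurcation point. Schauder's theorem then suffices, and neither degree theory nor any bifurcation theorem is used. The proof also shows that the critical eigenvalue need not be simple and that the positive cone need not have interior points.
\end{abstract}

\keywords{Age structure, nonlinear diffusion, positive equilibria, global bifurcation, Schauder's theorem.
\\
{\it Mathematics Subject Classifications (2020)}: 35B32, 35K90, 47H10, 92D25.}

\maketitle

\section{Introduction}

\noindent Consider a population that is structured by age $a\in J:=[0,a_m)$, $a_m\in(0,\infty]$, and that disperses in space. At equilibrium, its density $u$ is a function on $J$ with values in the positive cone of an ordered Banach space $E_0$ and satisfies
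\begin{equation}\label{P}
\begin{aligned}
\partial_a u+\A(u,a)\,u&=0\ ,\qquad a\in J\ ,\\
u(0)&=n\,\ell(u)\ .
\end{aligned}
\end{equation}
The linear operator $\A(u,a):E_1\subset E_0\rightarrow E_0$ accounts for dispersal and mortality. The second equation is the birth law, typically with
$$
\ell(u)=\int_0^{a_m}b(u,a)\,u(a)\,\rd a\ ,
$$
and the parameter $n\ge 0$ scales the fertility. For every $n$ there is the trivial solution $u=0$. Linearizing there leads to the eigenvalue problem $w=nQ_0w$ for the newborns $w=u(0)$, where $Q_0$ is a positive operator, normalized so that the critical parameter is $n=1$.

For models without dispersal, global branches of positive equilibria are due to Cushing \cite{Cushing}. For \eqref{P}, Walker obtained a local branch in \cite{WalkerSIMA}. The main theorem of his paper \cite{WalkerJDE}, Theorem~2.7 there, says that a continuum of positive solutions joins $(n,u)=(1,0)$ to infinity if the dependence of $\A$ on $u$ is of lower order. His proof shows that the linearization has an algebraically simple characteristic value and applies Rabinowitz's global alternative \cite{RBA}, which rests on the Leray--Schauder degree and its index formula. It then splits the continuum by means of the unilateral theorem of \cite{RBA} and verifies that one half stays in the cone. The unilateral theorem is itself delicate, and its original formulation was later amended (see \cite{Dancer02,LopezGomez}). The subsequent work \cite{WalkerJDDE}, reviewed in \cite{WalkerSurvey}, treats quasilinear operators under differentiability assumptions. It combines the Crandall--Rabinowitz theorem with either the unilateral theorem for Fredholm maps of Shi and Wang \cite{ShiWang} or analytic bifurcation theory.\\

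In Section \ref{Sec2} we prove \cite[Thm.2.7]{WalkerJDE}, under weaker hypotheses, without any of these tools. The idea is to replace the birth law by
\begin{equation}\label{idea}
u(0)=n\big[P(\ell(u))+d(n,u)\,B\big]\ .
\end{equation}
Here $P$ is a retraction onto the positive cone and $B=Q_0B$ is a positive eigenvector. The number $d(n,u)$ is the distance from $(n,u)$ to the set of nontrivial positive solutions of all problems with an additional influx $tB$, $t\ge0$, of newborns. Because of $P$, every solution of the modified problem is positive. At a nontrivial solution both modifications vanish, so that it solves \eqref{P}. On the other hand, $d(n,0)>0$ for $n>1$, which erases the trivial solutions beyond the bifurcation point. Thus a continuum that starts out along the trivial branch can reach infinity only through positive equilibria. That it does reach infinity follows from Schauder's theorem.

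Several ingredients are borrowed. The setting, the compactness observations in Lemma~\ref{L1}, and the rescaling argument in Lemma~\ref{L2} for $t=0$ come from \cite{WalkerJDE}. Adding a positive vector to push solutions away from zero goes back to Krein and Rutman \cite{KreinRutman} and Krasnosel'skii \cite{Krasnoselskii}. Rabinowitz \cite{RabinowitzNotes} combined this device with continuation to prove the Krein--Rutman theorem. Retractions onto the cone are standard in fixed point index theory \cite{AmannSIAM}. The closest abstract results are Dancer's theorems on global branches for positive mappings \cite{Dancer73,Dancer74}, which likewise need neither simplicity nor interior points. They do not apply directly, since the compact map associated with \eqref{P} need not preserve the cone. Finally, Proposition~\ref{P1} is the classical continuation principle of Leray and Schauder \cite{LeraySchauder} (see \cite[Thm.3.2]{RBA}). We include a proof, adapted from the way Solan and Solan \cite{SolanSolan} deduce Browder's theorem from Brouwer's. What we add is the modification \eqref{idea}. Its distance term, which we have not seen elsewhere, makes the usual passage to the limit $t\rightarrow 0$ along a family of continua unnecessary.\\

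Our notation follows \cite{WalkerJDE}. We write $\ml(E,F)$ for the bounded linear operators between Banach spaces, $\ml_+(E)$ for the positive ones on $E$, and $E\dhr F$ for a compact embedding. Maps in $C_b(E,F)$ are continuous and send bounded sets to bounded sets. A continuous map that sends bounded sets to relatively compact sets is called \emph{completely continuous}. A \emph{continuum} is a closed connected set.

\subsection*{General assumptions.}
The real Banach space $E_0$ is ordered by a closed convex cone $E_0^+$; in particular, $E_0^+\cap(-E_0^+)=\{0\}$. The Banach space $E_1$ is densely and compactly embedded in $E_0$. We fix $p\in(1,\infty)$, put $\varsigma:=1-1/p$, and let $E_\varsigma:=(E_0,E_1)_{\varsigma,p}$ be the real interpolation space, with cone $E_\varsigma^+:=E_\varsigma\cap E_0^+$. We also fix $\vartheta\in(\varsigma,1]$ and, if $\vartheta<1$, an interpolation space $E_\vartheta$ given by an admissible functor of exponent $\vartheta$. Set
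$$
\E_0:=L_p(J,E_0)\ ,\qquad \E_1:=L_p(J,E_1)\cap W_p^1(J,E_0)\ .
$$
By \cite[I.Thm.2.11.1, III.Thm.4.10.2]{LQPP},
\begin{equation}\label{emb}
E_\vartheta\dhr E_\varsigma\ ,\qquad \E_1\hookrightarrow BUC(J,E_\varsigma)\ .
\end{equation}
Hence the trace $\gamma u:=u(0)$ belongs to $\ml(\E_1,E_\varsigma)$, and the cone $\E_1^+$ of all $u\in\E_1$ with values in $E_0^+$ is closed.

\section{Global Bifurcation of Positive Equilibria}\label{Sec2}

We first list the hypotheses, each of which is also imposed in \cite[Thm.2.7]{WalkerJDE}. There are Banach spaces $\F_j$ with
\begin{equation}\label{H1}
\E_1\dhr\F_j\ ,\qquad j=1,2,3,4\ .
\end{equation}
Writing $\A(v)u$ for the function $a\mapsto\A(v,a)u(a)$, we have $\A(v)=\A_0+\A_*(v)$, where
\begin{equation}\label{H2}
\begin{aligned}
&\A_0\in L_\infty(J,\ml(E_1,E_0))\ ,\qquad T:=(\partial_a+\A_0,\gamma)^{-1}\in\ml(\E_0\times E_\varsigma,\E_1)\ \text{exists}\ ,\\
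&\A_*\in C\big(\F_1,\ml(\F_2,\E_0)\big)\ ,\qquad \A_*(0)=0\ .
\end{aligned}
\end{equation}
Similarly $\ell=\ell_0+\ell_*$, where
\begin{equation}\label{H3}
\begin{aligned}
&\ell_0\in\ml(\E_1,E_\vartheta)+\ml(\F_3,E_\varsigma)\ ,\qquad \ell_*\in C_b(\E_1,E_\vartheta)+C(\F_4,E_\varsigma)\ ,\\
&\|\ell_*(u)\|_{E_\varsigma}=o(\|u\|_{\E_1})\quad\text{as}\quad u\rightarrow0\ \text{in}\ \E_1\ .
\end{aligned}
\end{equation}
Positivity enters through two conditions. First,
\begin{equation}\label{H4}
\begin{aligned}
&\text{for every $v\in\E_1$ there is a positive parabolic evolution operator}\\
&\text{$\Pi_v(a,\sigma)$ for $\A(v,\cdot)$ on $E_0$, with regularity subspace $E_1$}\ ,
\end{aligned}
\end{equation}
in the sense of \cite[II.2.1]{LQPP}. Second, $\ell_*(u)=\bar\ell_*(u,u)$ for a map $\bar\ell_*$ with $\bar\ell_*(0,\cdot)=0$ such that
\begin{equation}\label{H5}
Q_v:=\big[w\mapsto \ell_0(\Pi_v(\cdot,0)w)+\bar\ell_*(v,\Pi_v(\cdot,0)w)\big]\in\ml_+(E_\varsigma)\ ,\qquad v\in\E_1\ .
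\end{equation}
The only spectral assumption is that
\begin{equation}\label{H6}
\begin{aligned}
&Q_0B=B\ \text{for some}\ B\in E_\varsigma^+\setminus\{0\}\ ,\ \text{and no positive eigenvalue}\\
&\text{of $Q_0$ other than $1$ has an eigenvector in $E_\varsigma^+$}\ .
\end{aligned}
\end{equation}
We assume \eqref{H1}--\eqref{H6} throughout. By the definition of $T$, for $u,v\in\E_1$ and $w\in E_\varsigma$,
\begin{equation}\label{equiv}
u=T\big(-\A_*(v)u,\,w\big)\quad\Longleftrightarrow\quad \partial_au+\A(v)u=0\ ,\quad u(0)=w\ .
\end{equation}
The first lemma records what the hypotheses give directly.

\begin{lem}\label{L1}
{\rm (a)} The maps $\ell_0,\ell:\E_1\rightarrow E_\varsigma$ and $[(v,u)\mapsto\A_*(v)u]:\E_1\times\E_1\rightarrow\E_0$ are completely continuous, and $\|\A_*(u)u\|_{\E_0}=o(\|u\|_{\E_1})$ as $u\rightarrow0$ in $\E_1$.

{\rm (b)} If $u,v\in\E_1$ and $\partial_au+\A(v)u=0$, then $u=\Pi_v(\cdot,0)u(0)$. In particular, $Q_0=\ell_0T(0,\cdot)$.

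{\rm (c)} If $u\in\E_1$, $\partial_au+\A(u)u=0$, and $u(0)\in E_\varsigma^+$, then $u\in\E_1^+$ and $\ell(u)\in E_\varsigma^+$.
\end{lem}

\begin{proof}
(a) Each summand in \eqref{H3}, and the map $(v,u)\mapsto\A_*(v)u$, is continuous and factors through one of the compact embeddings in \eqref{emb} and \eqref{H1}. Moreover, $\A_*(u)\rightarrow0$ in $\ml(\F_2,\E_0)$ as $u\rightarrow0$.

(b) This is the usual uniqueness argument. For $a\in J$, the function $\sigma\mapsto\Pi_v(a,\sigma)u(\sigma)$ is continuous on $[0,a]$. On $(0,a)$ its weak derivative is $\Pi_v(a,\sigma)\big(\partial_\sigma u(\sigma)+\A(v,\sigma)u(\sigma)\big)$, by the product rule for smooth $E_1$-valued $u$ and by density in general. This derivative vanishes, so the values at $0$ and $a$ agree.

(c) By (b) we have $u=\Pi_u(\cdot,0)u(0)$ and hence $\ell(u)=Q_uu(0)$. Both are positive by \eqref{H4} and \eqref{H5}.
\end{proof}

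Along with \eqref{P} we consider, for $t\ge0$, the problem with influx
\begin{equation}\label{Pt}
\partial_au+\A(u)u=0\ ,\qquad u(0)=n\,\ell(u)+tB\ .
\end{equation}
The next lemma locates the points at which its positive solutions can approach the trivial branch.

\begin{lem}\label{L2}
Let $(n_j,u_j)\in\R^+\times(\E_1^+\setminus\{0\})$ solve \eqref{Pt} with $t=t_j\ge0$, and let $(n_j,u_j)\rightarrow(n,0)$ in $\R\times\E_1$. Then $n\le1$. If $t_j=0$ for all $j$, then $n=1$.
\end{lem}

\begin{proof}
Put $v_j:=u_j/\|u_j\|_{\E_1}$ and $c_j:=t_j/\|u_j\|_{\E_1}$. Dividing \eqref{Pt} by $\|u_j\|_{\E_1}$ and using \eqref{equiv}, \eqref{H3}, and Lemma~\ref{L1}(a), we get
$$
v_j=T(0,v_j(0))+o(1)\ \ \text{in}\ \E_1\ ,\qquad v_j(0)=n_j\ell_0(v_j)+c_jB+o(1)\ \ \text{in}\ E_\varsigma\ .
$$
The second identity shows that $(c_j)$ is bounded. As $\ell_0$ is compact, it also shows that $c_j\rightarrow c\ge0$ and $v_j(0)\rightarrow w\in E_\varsigma^+$ along a subsequence. By the first identity $v_j\rightarrow T(0,w)$ in $\E_1$. Hence $w\ne0$, and
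$$
w=nQ_0w+cB\ .
$$
If $c=0$, as is the case when all $t_j$ vanish, then $n>0$ and so $n=1$ by \eqref{H6}. Now let $c>0$ and suppose $n\ge1$. If $w\ge kcB$ for some integer $k\ge0$, then $w\ge nkcB+cB\ge(k+1)cB$. By induction, $w/k-cB\in E_\varsigma^+$ for all $k\ge1$. Letting $k\rightarrow\infty$ gives $-B\in E_\varsigma^+$, which is false.
\end{proof}

The continuum will be supplied by the following principle. Its proof uses two textbook facts. By Schauder's theorem, a continuous self-map of a Banach space with relatively compact range has a fixed point. By the separation lemma \cite[Chap.I]{Whyburn}, if no connected subset of a compact metric space $Y$ meets both of two closed sets $A_1,A_2\subset Y$, then $Y$ is the disjoint union of compact sets $Y_1\supset A_1$ and $Y_2\supset A_2$.

\begin{prop}\label{P1}
Let $X$ be a Banach space and let $F:[-1,\infty)\times X\rightarrow X$ be completely continuous with $F(-1,\cdot)=0$. Then the component of $(-1,0)$ in $Z:=\{(n,u)\,;\,u=F(n,u)\}$ is unbounded.
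\end{prop}

\begin{proof}
Suppose that it lies in $U:=\{(n,u)\in\R\times X\,;\,|n|+\|u\|<R\}$. By the separation lemma, the compact set $Z\cap\overline U$ is the disjoint union of compact sets $Y_1\ni(-1,0)$ and $Y_2\supset Z\cap\partial U$. Then $Y_1\subset U$, so there is a continuous function $\varphi:\R\times X\rightarrow[-1,R]$ that equals $R$ on $Y_1$ and equals $-1$ on $Y_2$ and outside $U$. The continuous map
$$
(n,u)\mapsto\big(\varphi(n,u),\,F(\varphi(n,u),u)\big)
$$
is equal to $(-1,0)$ outside $U$ and thus has relatively compact range in $\R\times X$. Let $(n,u)$ be a fixed point. Then $n=\varphi(n,u)$ and $(n,u)\in Z$. If $(n,u)\in Y_1$, then $n=R$, contradicting $Y_1\subset U$. If $(n,u)\notin Y_1$, then $n=-1$ and hence $u=0$, contradicting $(-1,0)\in Y_1$.
\end{proof}

We also need a retraction onto the cone, that is, a continuous map $P:E_\varsigma\rightarrow E_\varsigma^+$ that is the identity on $E_\varsigma^+$. In the situation of \cite[Thm.2.7]{WalkerJDE} the cone contains a closed ball of some radius $\delta>0$ around $B$, and we may take
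$$
P(w):=w+\delta^{-1}\dist(w,E_\varsigma^+)\,B\ .
$$
Indeed, for $z\in E_\varsigma^+$ both $z$ and $(w-z)+\delta^{-1}\|w-z\|_{E_\varsigma}B$ lie in the cone. So does their sum, and we let $\|w-z\|_{E_\varsigma}$ tend to its infimum. For a general cone, $P$ exists by Dugundji's theorem \cite{Dugundji}, according to which every nonempty closed convex subset of a Banach space is a retract.

\begin{thm}\label{T1}
Suppose \eqref{H1}--\eqref{H6}. Then the component $\mC^+$ of $(1,0)$ in
$$
\mS:=\{(1,0)\}\cup\big\{(n,u)\in(0,\infty)\times(\E_1^+\setminus\{0\})\,;\,(n,u)\ \text{solves \eqref{P}}\big\}
$$
is an unbounded continuum in $\R\times\E_1$.
\end{thm}

\begin{proof}
The set $\mS$, and with it $\mC^+$, is closed. For a limit $(n,u)$ of nontrivial points of $\mS$ solves \eqref{P} and lies in $\R^+\times\E_1^+$. If $u\ne0$, then $n\ne0$ by Lemma~\ref{L1}(b), and if $u=0$, then $n=1$ by Lemma~\ref{L2}.

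Let $\mM$ be the set of all $(n,u)\in\R^+\times(\E_1^+\setminus\{0\})$ that solve \eqref{Pt} for some $t\ge0$, and put
$$
d(n,u):=\min\big\{1,\dist((n,u),\mM)\big\}\ ,\qquad \theta(n):=\min\{1,1+n\}\ ,\qquad n^+:=\max\{n,0\}\ ,
$$
where $\dist(\cdot,\emptyset):=\infty$. Define $F:[-1,\infty)\times\E_1\rightarrow\E_1$ by
$$
F(n,u):=T\Big(-\A_*(\theta(n)u)\,u\ ,\ n^+\big[P(\ell(u))+d(n,u)B\big]\Big)\ .
$$
The interval $-1\le n\le0$ serves only to switch on the nonlinearity while there are no births. We have $F(-1,\cdot)=0$, and $F$ is completely continuous by Lemma~\ref{L1}(a), since $P$ and $d$ are continuous and $d$ is bounded. We claim that its fixed point set $Z$ satisfies
\begin{equation}\label{Z}
Z\subset\mS\cup I\ ,\qquad I:=[-1,1]\times\{0\}\ .
\end{equation}
By \eqref{equiv}, $(n,u)\in Z$ means that
$$
\partial_au+\A(\theta(n)u)\,u=0\ ,\qquad u(0)=n^+\big[P(\ell(u))+d(n,u)B\big]\ .
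$$
If $n\le0$, then $u(0)=0$, so $u=0$ by Lemma~\ref{L1}(b). Let $n>0$. Then $\theta(n)=1$ and $u(0)\in E_\varsigma^+$, so Lemma~\ref{L1}(c) gives $u\in\E_1^+$ and $P(\ell(u))=\ell(u)$. Thus $(n,u)$ solves \eqref{Pt} with $t=n\,d(n,u)$. There are two cases.
\begin{itemize}
\item[(i)] If $u\ne0$, then $(n,u)\in\mM$. Hence $d(n,u)=0$, so $t=0$ and $(n,u)\in\mS$.
\item[(ii)] If $u=0$, then \eqref{Pt} forces $t=0$. Hence $d(n,0)=0$, so $(n,0)\in\overline{\mM}$ and $n\le1$ by Lemma~\ref{L2}.
\end{itemize}
This proves \eqref{Z}.

By Proposition~\ref{P1} and \eqref{Z}, the set $\mS\cup I$ has an unbounded connected subset containing $(-1,0)$. The closed sets $\mS$ and $I$ meet only in $(1,0)$, so the map $\mS\cup I\rightarrow\mS$ that fixes $\mS$ pointwise and sends $I$ to $(1,0)$ is continuous. It carries that subset onto an unbounded connected subset of $\mS$ containing $(1,0)$. Therefore $\mC^+$ is unbounded.
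\end{proof}

We close by comparing Theorem~\ref{T1} with the statements in \cite{WalkerJDE}.

\begin{rems}
(a) Theorem~\ref{T1} contains \cite[Thm.2.7]{WalkerJDE}. Besides \eqref{H1}--\eqref{H6}, it is assumed there that $1$ is the spectral radius and a simple eigenvalue of $Q_0$, that $B\in\mathrm{int}(E_\varsigma^+)$, that every $Q_u$ is compact, and that all positive eigenvectors of $Q_u$ to positive eigenvalues lie in $\mathrm{int}(E_\varsigma^+)$. None of this is needed. If the last condition holds, then $u(0)\in\mathrm{int}(E_\varsigma^+)$ for all $(n,u)\in\mC^+\setminus\{(1,0)\}$, because $u(0)=nQ_uu(0)$.\\

(b) Without interior points, \cite[Thm.2.8]{WalkerJDE} gives an unbounded closed set of positive solutions, provided that $\A_*(v)$ and $\bar\ell_*(v,\cdot)$ are even in $v$ and that further spectral conditions hold for all $Q_v$. Its hypotheses include \eqref{H1}--\eqref{H6}. So Theorem~\ref{T1} gives such a set without these additional conditions, and this set is connected.\\

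(c) If $\ker(1-Q_0)$ is spanned by $B$, then $\mC^+$ leaves $(1,0)$ in the direction of $\Pi_0(\cdot,0)B$. More precisely, as $(n,u)\in\mS\setminus\{(1,0)\}$ tends to $(1,0)$,
$$
\frac{u}{\|u\|_{\E_1}}\longrightarrow\frac{\Pi_0(\cdot,0)B}{\|\Pi_0(\cdot,0)B\|_{\E_1}}\quad\text{in}\ \E_1\ .
$$
Indeed, every limit $w$ obtained in the proof of Lemma~\ref{L2} is then a positive multiple of $B$, and the multiple is determined by $\|T(0,w)\|_{\E_1}=1$.
\end{rems}

\end{document}
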